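\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Monotone Fair Division:\\
Envy-Freeness, Pareto-Optimality,\\ and the Uniqueness of the Competitive Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    For divisible goods and additive utilities, the competitive rule (equivalently, maximum Nash
    welfare) is envy-free (EF) and Pareto-optimal (PO). It is also resource-monotone and
    population-monotone: extra goods hurt nobody and extra agents help nobody. Uniqueness theorems
    based on these properties have so far been confined to rules that maximize a welfare function.

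    Does any other rule offer the same guarantees?

    We show that none does, provided that the rule ignores the names of agents and goods. Every
    such rule with the four properties gives every agent their competitive utility in every
    instance, and none of the four properties can be dropped. The proof adapts the padding
    construction with which \citet{TV24} proved that EF+PO lotteries are PPAD-hard to find.

    For non-additive, homogeneous utilities we show that gross substitutability, the classical
    sufficient condition for monotonicity, is also necessary. Admitting a single utility function
    with a complementarity rules out each of the two monotonicity properties for all EF+PO rules.
\end{abstract}

\section{Introduction}

Land, computing time and donated food are often divided without any payments. In the basic model
of such problems there is a set $A$ of \emph{agents} and a set $G$ of divisible \emph{goods}, and
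the agents have additive utilities. A \emph{rule} selects an allocation for every instance. The
standard requirements are that no agent prefers the bundle of another (envy-freeness, EF) and that
no reallocation helps someone without hurting anyone (Pareto-optimality, PO). See \citet{M19} for a
survey.

These requirements leave a lot of freedom. Suppose that agent 1 has utilities $(1, 3)$ for two goods
and agent 2 has utilities $(0, 3)$. We could give the first good to agent 1, since nobody else wants
it, and halve the second. This yields utilities $(2.5, 1.5)$. We could also count the first good
against the share of agent 1 and arrive at utilities $(2, 2)$. Both allocations are EF+PO. The
second is the outcome of the \emph{competitive rule}, which gives all agents the same budget and lets
them shop at market-clearing prices \citep{V74}.

A natural way to choose between rules is to ask how they react to change. A rule is
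\emph{resource-monotone} if nobody loses when goods are added \citep{MT88}. It is
\emph{population-monotone} if nobody gains when agents are added \citep{T83}. Together the two
conditions say that the agents share both good and bad fortune. Plausible rules violate them.
Consider the rule that hands out uncontested goods first and divides the rest competitively, and add
to our example a third good that is worthless to agents 1 and 2. If two newcomers with utilities
$(1, 0, 100)$ arrive, the first good becomes contested. The utility of agent 2 then rises from $1.5$
to $2$.

The competitive rule has both monotonicity properties, and this is one of the main arguments in its
favor \citep{BMSY16,SS19}. \citet{SS19} also proved a converse: within a family of rules that
maximize a welfare function, it is the only one that is proportional and resource-monotone. But a
rule need not maximize anything. It may inspect who values which good, treat small and large
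instances differently, or be discontinuous. This raises the question: is the competitive rule the
only EF+PO rule with both monotonicity properties? To our knowledge, this has remained open.

A second question concerns utilities that are not additive. On the domain of all convex preferences,
neither monotonicity property is compatible with EF+PO \citep{MT88,K04}. Under gross
substitutability the competitive rule retains both \citep{PS83,T11}. This leaves the possibility
that some other rule tolerates mild complementarities.

\subsection{Our Contributions}

\subsubsection*{Additive Utilities}

Our main result answers the first question. We call a rule \emph{symmetric} if the utilities that it
produces do not depend on the names of the agents and goods.

\begin{theorem*}[Section \ref{sec:uniqueness}]
    A symmetric rule is envy-free, Pareto-optimal, resource-monotone and population-monotone if and
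    only if it is the competitive rule.
\end{theorem*}

No continuity, scale invariance, consistency or replication invariance is assumed. In comparison
with \citet{SS19}, we remove the restriction to welfare maximizers, but we ask for envy-freeness
instead of proportionality and we use both monotonicity properties. In
Section~\ref{sec:independence} we show that none of the four properties can be dropped. We do not
know whether symmetry can.

The key idea comes from \citet{TV24}. They take many copies of a matching market and add a few
attractive goods and a few \emph{interpolating agents}. The additions barely disturb the market, yet
they force every EF+PO allocation to have almost equal budgets. They use this to transfer
computational hardness. We use it to pin down a rule, since monotonicity controls exactly the
operations of adding goods and adding agents.

The obstacle is the copying step, because a rule need not treat a replicated instance like the
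original. We therefore use \emph{disjoint} copies, in which agents care only about the goods of their
own copy. Monotonicity forces the rule to treat each of these like the original. We then show that
$n$ extra goods and $n$ extra agents suffice to equalize the budgets in arbitrarily many disjoint
copies at once.

If replication invariance is assumed, the same argument needs neither symmetry nor
population monotonicity.

\begin{theorem*}[Section \ref{sec:replication}]
    The competitive rule is the only replication-invariant rule that is envy-free, Pareto-optimal
    and resource-monotone.
\end{theorem*}

\subsubsection*{Non-Additive Utilities}

For concave homogeneous utilities we answer the second question in the negative. We start from a
small domain of gross substitutes utilities, namely single-minded utilities and CES utilities with
exponent $1/2$.

\begin{theorem*}[Section \ref{sec:non_existence}]
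    Add to this domain any one utility function that has a complementarity. Then no EF+PO rule is
    resource-monotone, and no EF+PO rule is population-monotone.
\end{theorem*}

This theorem does not assume symmetry. It applies, for instance, to every CES utility with a
negative exponent, however close it is to Cobb--Douglas.

\subsection{Related Work}

\citet{EG59} showed that competitive equilibria with additive utilities maximize the product of the
utilities. \citet{BMSY16} prove resource monotonicity for goods. They also characterize the
competitive rule by independence of lost bids, a property that concerns changes in the reported
utilities. \citet{SS19} prove both monotonicity properties for cake cutting, and their uniqueness
theorem is the result closest to ours. For indivisible goods, \citet{S23} characterizes maximum Nash
welfare, again within a class of welfare maximizers. \citet{T88} derives the competitive rule from
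consistency and replication invariance together with a fairness condition.

For general convex preferences, \citet{CT87} showed that the competitive rule is not
population-monotone. The impossibility theorems of \citet{MT88} and \citet{K04} cover all EF+PO
rules, but they use specially constructed preferences. \citet{T11} surveys this literature. In
matching markets, maximum Nash welfare is itself not population-monotone \citep{ACGH20}.

With a continuum of sufficiently diverse agents, EF+PO allocations are competitive with equal
incomes \citep{V76,Z92,AS16}. As far as we know, the idea of confronting population monotonicity
with this equivalence goes back to \citet{M90}. The construction of \citet{TV24} is a finite version
of the equivalence for matching markets. Our Lemma~\ref{lem:equal_budgets} follows their plan, and it
uses the classical observation that the budgets of nearby smooth agents can differ only to second
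order \citep{V76}.

\section{Additive Utilities}

An \emph{instance} $I = (A, G, u)$ consists of finite sets of agents and goods and of utilities
$u_{ij} \geq 0$. Every agent has positive utility for some good, but a good may be worthless to all
agents. An \emph{allocation} is a non-negative matrix $x$ with $\sum_{i \in A} x_{ij} = 1$ for all
$j \in G$. It gives agent $i$ the utility $u_i \cdot x_i$.

\begin{definition}
    An allocation $x$ is \emph{envy-free} if $u_i \cdot x_i \geq u_i \cdot x_{i'}$ for all agents
    $i, i'$. It is \emph{Pareto-optimal} if no allocation gives all agents at least the same
    utility and some agent more.
\end{definition}

A \emph{rule} assigns an allocation to every instance. We write $U_i(I)$ for the utility of agent $i$
in this allocation. A rule is EF or PO if all of its allocations are.

\begin{definition}
    A rule is
    \begin{itemize}
        \item \emph{resource-monotone} if $U_i(J) \geq U_i(I)$ for all agents $i$ whenever $J$
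            arises from $I$ by adding goods,
        \item \emph{population-monotone} if $U_i(J) \leq U_i(I)$ for all agents $i$ of $I$ whenever
            $J$ arises from $I$ by adding agents, and
        \item \emph{symmetric} if $U_{\gamma(i)}(J) = U_i(I)$ for all agents $i$ whenever $\gamma$
            is an isomorphism from $I$ to $J$, i.e.\ a renaming of agents and goods that preserves
            all utilities.
    \end{itemize}
\end{definition}

\begin{theorem}[\citealp{EG59}]\label{thm:eg}
    All allocations that maximize $\prod_{i \in A} u_i \cdot x_i$ yield the same utilities
    $U^\star_i > 0$. For each such allocation $x^\star$ there are prices $p \geq 0$ with
    $p \cdot x^\star_i = 1$ for all $i$ and
    \begin{equation}\label{eq:prices}
        u_{ij} \leq U^\star_i \, p_j \quad \text{for all } i, j, \quad
        \text{with equality if } x^\star_{ij} > 0.
    \end{equation}
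    Conversely, every allocation that admits such prices maximizes the product.
\end{theorem}

In words, $(x^\star, p)$ is a market equilibrium in which every agent has budget 1. Note that
$\sum_j p_j = |A|$. A rule is \emph{competitive} if it yields the utilities $U^\star$ in every
instance. We speak of \emph{the} competitive rule, since all such rules agree on utilities. It is
clearly symmetric.

\begin{theorem}[\citealp{V74,SS19}]\label{thm:known}
    The competitive rule is EF, PO, resource-monotone and population-monotone.
\end{theorem}

\subsection{Supporting Weights}

We need the usual description of Pareto-optimal allocations by weights, in a form that respects
symmetry. Given weights $w$, we call $w_a u_{aj}$ the \emph{bid} of agent $a$ for good $j$. The
weights \emph{support} an allocation if every good is given only to its highest bidders.

\begin{lemma}\label{lem:weights}
    Let $x$ be Pareto-optimal. Let $\Gamma$ be a group of automorphisms of the instance such that
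    agents in the same orbit have the same utility under $x$. Then $x$ is supported by positive
    weights that are constant on each orbit.
\end{lemma}

The proof is in Appendix~\ref{app:weights}.

\subsection{Uniqueness of the Competitive Rule}\label{sec:uniqueness}

We can now state the main result.

\begin{theorem}\label{thm:main}
    A symmetric rule is EF, PO, resource-monotone and population-monotone if and only if it is
    competitive.
\end{theorem}

One direction is Theorem~\ref{thm:known}. For the other, fix a symmetric rule with the four
properties and an instance $I = (A, G, u)$ with $n$ agents. Let $U^\star$, $x^\star$ and $p$ be as in
Theorem~\ref{thm:eg}. Fix also an integer $k \geq 2$ and some $\epsilon \in (0, 1)$.

\subsubsection*{Overview of the Proof}

We pass through three larger instances $I_0$, $I_1$ and $I_2$.

\begin{enumerate}[label=\textbf{Step \arabic*:},left=2em]
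    \item We form $I_0$ from $k$ disjoint copies of $I$ and show that this does not change any
        utilities.
    \item We add $n$ bonus goods to obtain $I_1$, and then $n$ interpolating agents to obtain $I_2$.
    \item We use symmetry to find supporting weights in $I_2$ that are the same in all copies.
    \item We show that some agent of $I_2$ holds a full unit of bonus goods. Envy-freeness then
        gives every agent almost their competitive utility.
    \item Population monotonicity carries these lower bounds to $I_1$, where they imply matching
        upper bounds. Resource monotonicity carries the upper bounds back to $I$.
\end{enumerate}

Step 4 is the heart of the argument. Spread evenly over $k$ copies, the bonus goods would be too
small to matter. The interpolating agents force them into one bundle, which all copies can see.

\subsubsection*{Step 1: Disjoint Copies}

The goods of $I_0$ are $k$ copies $G_1, \ldots, G_k$ of $G$. Its agents are the pairs $(i, c)$ with
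$i \in A$ and $1 \leq c \leq k$. Agent $(i, c)$ has the utilities $u_i$ on $G_c$ and utility zero
elsewhere. We identify $G_1$ with $G$ and $(i, 1)$ with $i$.

\begin{lemma}\label{lem:copies}
    For all $i \in A$ we have $U_{(i,1)}(I_0) = U_i(I)$.
\end{lemma}

\begin{proof}
    Let $I'$ arise from $I$ by adding the worthless goods $G_2, \ldots, G_k$. Resource monotonicity
    gives $U(I') \geq U(I)$. The vector $U(I')$ is attainable in $I$, so Pareto-optimality in $I$
    gives $U(I') = U(I)$.

    The instance $I_0$ arises from $I'$ by adding agents, so $U_{(i,1)}(I_0) \leq U_i(I)$ for all
    $i$. Suppose that one of these inequalities is strict. Then we reallocate $G_1$ among the agents
    $(i, 1)$ in the way that the rule allocates it in $I$. Nobody else values $G_1$, so this is a
    Pareto improvement in $I_0$, a contradiction.
\end{proof}

\subsubsection*{Step 2: Bonus Goods and Interpolating Agents}

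We describe the modified instance in slightly greater generality than is needed here, so that we can
use it again in Section~\ref{sec:replication}.

\begin{definition}\label{def:extension}
    An \emph{extension} of $I$ has the goods $G_1, \ldots, G_k$ together with $n$ \emph{bonus
    goods}. For each $i \in A$ it has the following agents of \emph{type} $i$.
    \begin{itemize}
        \item There are at most $k$ \emph{ordinary agents}. Each of them has the utilities $u_i$ on
            some of the copies $G_c$ and utility zero on the other copies. Each copy is valued in
            this way by at least one of them. Their utility for every bonus good is
            $(1 - \epsilon) U^\star_i$.
        \item There is one \emph{interpolating agent} $\hat{\imath}$. This agent has the utilities
            $u_i$ on every copy and utility $U^\star_i$ for every bonus good.
    \end{itemize}
\end{definition}

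Let $I_2$ be the extension whose ordinary agents are the agents $(i, c)$ of $I_0$, each valuing only
$G_c$ and the bonus goods. Let $I_1$ be $I_2$ without the interpolating agents. Thus $I_1$ arises
from $I_0$ by adding goods, and $I_2$ arises from $I_1$ by adding agents.

The \emph{normalized utility} of an agent of type $i$ is their utility divided by $U^\star_i$. By
\eqref{eq:prices}, every agent has normalized utility at most $p_j$ for a copy of good $j$. They have
normalized utility at most 1 for a bonus good. Summing over all goods gives the following bound.

\begin{lemma}\label{lem:total}
    In any allocation of the goods of an extension to any subset of its agents, the normalized
    utilities sum to at most $(k + 1) n$.
\end{lemma}

\subsubsection*{Step 3: Finding Symmetric Weights}

Any permutation of the $k$ copies, applied to ordinary agents and goods simultaneously, is an
automorphism of both $I_1$ and $I_2$. By symmetry, the agents $(i, 1), \ldots, (i, k)$ therefore have
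equal utilities in $I_1$, and likewise in $I_2$. Lemma~\ref{lem:weights} now shows that the allocation
of the rule in $I_2$ is supported by positive weights under which all ordinary agents of one type
have the same weight.

\subsubsection*{Step 4: Almost Equal Budgets via Envy-Freeness}

\begin{lemma}\label{lem:forcing}
    Let $x$ be an envy-free allocation in an extension of $I$. Suppose that $x$ is supported by
    positive weights under which all ordinary agents of one type have the same weight. Then every
    agent has normalized utility at least $1 - \epsilon$.
\end{lemma}

\begin{proof}
    It suffices to find an agent who holds bonus goods in a total amount of at least 1. Every agent
    has normalized utility at least $1 - \epsilon$ for such a bundle, so the claim then follows from
    envy-freeness. If the $n$ interpolating agents hold all $n$ bonus goods, we are done. So assume
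    that some ordinary agent holds part of a bonus good.

    Multiply the weight of each agent of type $i$ by $U^\star_i$, and call the result their
    \emph{normalized weight}. A bid is then the product of a normalized weight and a normalized
    utility. Let $\omega_i$ be the normalized weight of the ordinary agents of type $i$, and let
    $\hat{\omega}_i$ be that of $\hat{\imath}$. Put $\omega = \max_i \omega_i$ and
    $T = \{ i \mid \omega_i = \omega \}$.

    For a bonus good, $\hat{\imath}$ bids $\hat{\omega}_i$ and an ordinary agent bids at most
    $(1 - \epsilon) \omega$. Since an ordinary agent is a highest bidder for some bonus good,
    \begin{equation}\label{eq:low_weight}
        \hat{\omega}_i \leq (1 - \epsilon) \omega < \omega \quad \text{for all } i \in A.
    \end{equation}

    Let $G_T$ be the set of goods $j \in G$ with $p_j > 0$ and $x^\star_{ij} > 0$ for some
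    $i \in T$. In the competitive equilibrium, the agents in $T$ spend their whole budgets on $G_T$.
    Hence $\sum_{j \in G_T} p_j \geq |T|$.

    Consider any copy of a good $j \in G_T$. By \eqref{eq:prices} and
    Definition~\ref{def:extension}, some ordinary agent with a type in $T$ bids $\omega p_j > 0$ for
    it. All normalized weights are at most $\omega$, and all normalized utilities for this good are
    at most $p_j$. So whoever receives part of it has normalized weight exactly $\omega$ and
    normalized utility exactly $p_j$ for it. By \eqref{eq:low_weight}, such a recipient is an
    ordinary agent with a type in $T$.

    These ordinary agents thus have total normalized utility at least
    $k \sum_{j \in G_T} p_j \geq k |T|$. There are at most $k |T|$ of them. So one of them, say an
    agent $a$ of type $i \in T$, has normalized utility at least 1.

    The interpolating agent $\hat{\imath}$ values every good at least as much as $a$ does. Since
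    $\hat{\imath}$ does not envy $a$, the normalized utility of $\hat{\imath}$ is also at least 1.
    Now take any good in $G_1, \ldots, G_k$ for which $\hat{\imath}$ has positive utility. Some
    ordinary agent of type $i$ has the same utility for it, and that agent bids strictly more because
    $\hat{\omega}_i < \omega = \omega_i$. Hence $\hat{\imath}$ derives utility only from bonus
    goods, and must hold at least one unit of them.
\end{proof}

\subsubsection*{Step 5: Returning to the Original Instance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $y_i = U_{(i,1)}(I_1) / U^\star_i$. By Step 3, Lemma~\ref{lem:forcing} applies to the
    allocation of the rule in $I_2$. Population monotonicity then gives $y_i \geq 1 - \epsilon$ for
    all $i \in A$.

    All $k$ agents of type $i$ have normalized utility $y_i$ in $I_1$. So Lemma~\ref{lem:total}
    gives $\sum_{i \in A} y_i \leq n + n / k$. Combining the two bounds,
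    \[
        y_i \leq n + \frac{n}{k} - (n - 1)(1 - \epsilon) \leq 1 + \frac{n}{k} + n \epsilon.
    \]
    By Lemma~\ref{lem:copies} and resource monotonicity,
    \[
        U_i(I) = U_{(i,1)}(I_0) \leq U_{(i,1)}(I_1)
        \leq \left(1 + \frac{n}{k} + n \epsilon\right) U^\star_i.
    \]
    The left side depends on neither $k$ nor $\epsilon$, so $U_i(I) \leq U^\star_i$ for all $i$.
    The vector $U^\star$ is attainable and the rule is Pareto-optimal. Therefore $U(I) = U^\star$.
\end{proof}

\subsection{Replication Invariance}\label{sec:replication}

The \emph{$k$-replica} $I^k$ has the goods $G_1, \ldots, G_k$ and $k$ \emph{twins} of each agent $i$.
Each twin has the utilities $u_i$ on all copies. A rule is \emph{replication-invariant} if every twin
of $i$ gets utility $U_i(I)$ in $I^k$, for all $I$ and $k$. The competitive rule has this property,
since the prices $p$ remain equilibrium prices in the replica.

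\begin{theorem}\label{thm:replication}
    Consider any rule that is EF, PO and resource-monotone. For every instance $I$ with $n$ agents
    and every $k \geq 2$, each twin of agent $i$ has utility at most
    $(1 + \frac{n}{k - 1}) U^\star_i$ in $I^k$. In particular, if the rule is replication-invariant,
    then it is competitive.
\end{theorem}

\begin{proof}
    Add $n$ bonus goods to $I^k$. One twin of each agent $i$ values them at $U^\star_i$, and the
    other $k - 1$ twins value them at $(1 - \epsilon) U^\star_i$. The result is an extension of $I$
    in which the first twin is the interpolating agent.

    The ordinary agents of type $i$ have identical utility vectors. By envy-freeness, the rule gives
    them a common normalized utility $y_i$. Permuting them is an automorphism, so
    Lemmas~\ref{lem:weights} and~\ref{lem:forcing} show that all $kn$ agents have normalized utility
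    at least $1 - \epsilon$. Lemma~\ref{lem:total} now gives
    \[
        (k - 1) y_i \leq (k + 1) n - (1 - \epsilon)(kn - k + 1) \leq k - 1 + n + \epsilon k n.
    \]
    In $I^k$ all twins of $i$ have the same utility, again by envy-freeness. By resource
    monotonicity this utility is at most $y_i U^\star_i$. Letting $\epsilon \to 0$ proves the bound.

    For a replication-invariant rule, letting $k \to \infty$ gives $U(I) \leq U^\star$. Equality
    follows from Pareto-optimality.
\end{proof}

\subsection{Independence of the Properties}\label{sec:independence}

Let $I^\circ$ be the instance from the introduction, with $u_1 = (1, 3)$ and $u_2 = (0, 3)$. Its
competitive utilities are $(2, 2)$. Let $x^\circ$ be the EF+PO allocation with utilities
$(2.5, 1.5)$.

\begin{theorem}
    For each of the four properties in Theorem~\ref{thm:main}, there is a symmetric rule that has
    the other three and is not competitive.
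\end{theorem}

\begin{proof}
    Each of the following rules is symmetric, and none yields utilities $(2, 2)$ on $I^\circ$.

    \emph{Without Pareto-optimality.} Split every good equally among all agents. The other three
    properties are immediate.

    \emph{Without envy-freeness.} Split every good equally among the agents with the highest
    utility for it. This maximizes the sum of the utilities. New goods do not affect the old shares,
    and new agents can only reduce them.

    \emph{Without population monotonicity.} Give each good that is valued by exactly one agent to
    that agent. Let $S$ be the set of goods valued by at least two agents, and let $A_S$ be the set
    of agents who value some good in $S$. Divide $S$ competitively among $A_S$, and allocate
    worthless goods arbitrarily. This is EF+PO because the division of $S$ is.

    Now add goods, so that $S$ grows to $S'$. The agents in $A_{S'} \setminus A_S$ value nothing in
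    $S$. Hence the agents in $A_S$ receive all of $S$, and possibly fractions of other goods in $S'$.
    Regard what they receive as the goods of an instance with agent set $A_S$. Their bundles and the
    prices form a competitive equilibrium of that instance. It contains $S$, so by
    Theorem~\ref{thm:known} no agent in $A_S$ loses. The other agents previously had only
    uncontested goods, which they keep.

    \emph{Without resource monotonicity.} Choose $x^\circ$ on instances isomorphic to $I^\circ$ and
    the competitive allocation otherwise. A lone agent receives everything, so we only need to check
    what happens when agents join $I^\circ$. By Theorem~\ref{thm:known}, agent 1 then gets at most
    2, and it suffices to bound the utility of agent 2 when one agent joins. The two prices then sum
    to 3. If agent 1 buys the first good, then $p_1 \leq p_2 / 3$ and so $p_2 \geq 2$. Otherwise
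    agents 1 and 2 both spend their budgets on the second good, and again $p_2 \geq 2$. Thus agent 2
    gets $3 / p_2 \leq 1.5$.
\end{proof}

\section{Non-Additive Utilities}

We now consider $m \geq 2$ goods with supplies $\Omega \in \bbR^m_{>0}$. An allocation consists of
bundles $x_i \geq 0$ with $\sum_i x_i \leq \Omega$. All utility functions in this section are
continuous, concave, non-decreasing, homogeneous of degree one, and not identically zero. In
particular, they are positive on strictly positive bundles.

The definitions of EF, PO and population monotonicity are unchanged. Resource monotonicity now means
that nobody loses when $\Omega$ increases. A \emph{demand} at prices $p > 0$ and budget $b$ is a
utility-maximizing bundle of cost at most $b$. The budget is 1 unless stated otherwise.

\begin{definition}\label{def:complementarity}
    A utility function has a \emph{complementarity} if there are goods $j \neq l$ and price vectors
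    $p, p' > 0$ with the following properties. The vectors differ only in that $p'_l > p_l$, the
    demands $d$ at $p$ and $d'$ at $p'$ are unique, and $d'_j < d_j$.
\end{definition}

For utilities whose demand is always unique, this is exactly the failure of weak gross
substitutability. Our \emph{base domain} consists of the single-minded utilities $x \mapsto x_h$ and
the CES utilities
\[
    v_a(x) = \Bigl( \sum_h \sqrt{a_h x_h} \Bigr)^2, \qquad a \in \bbR^m_{>0}.
\]
At prices $\pi$ and budget $b$, the demand of $v_a$ is $x_h = b a_h / (S \pi_h^2)$, where
$S = \sum_h a_h / \pi_h$. Its utility is $bS$. So no utility in the base domain has a
complementarity.

\subsection{Forcing Equal Budgets}

Fix a utility function $u$. A \emph{test economy} has $K_h \geq 1$ single-minded agents for each good
$h$ and $M$ agents with utility $u$. It also has one interpolating agent with utility $v_a$ for each
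$a$ in a finite set $\calA$. Let $n$ be the total number of agents. We call the economy
\emph{$C$-balanced} if $\Omega_h / K_h \leq C$ and $\Omega_h / n \geq 1 / C$ for all $h$.

Consider an EF+PO allocation in such an economy. By Pareto-optimality, every good is fully allocated.
By envy-freeness, all single-minded agents for good $h$ hold the same amount $y_h$ of it, and
\begin{equation}\label{eq:holdings}
    x_{ih} \leq y_h \quad \text{for all agents } i, \qquad \text{so that} \qquad
    1 / C \leq y_h \leq C.
\end{equation}

\begin{lemma}\label{lem:equal_budgets}
    For all $C \geq 1$ and $\epsilon \in (0, 1)$ there is a finite set $\calA$ with the following
    property. For every EF+PO allocation $x$ in a $C$-balanced test economy with this set $\calA$,
    there are prices $\pi > 0$ such that each $x_i$ is a demand at the budget
    $b_i = \pi \cdot x_i$, and $1 - \epsilon \leq b_i \leq 1$.
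\end{lemma}

\begin{proof}
    Let $\eta = \epsilon / 5$, $\gamma = 1 / (4 m^2 C^2)$ and $\mu = 1 / (4 m C^2)$. For
    $\delta > 0$ let $R = \lceil \ln(m / (\eta \mu)) / \ln(1 + \delta) \rceil$. Since
    $R \delta^2 \to 0$ as $\delta \to 0$, we can choose $\delta \leq \eta$ with
    $m R \delta^2 / 4 \leq \eta$. The set $\calA$ consists of the grid
    $\{ (1 + \delta)^{-r} \mid r = 0, \ldots, R \}^m$ and of the $m$ vectors that have one entry 1
    and all other entries $\gamma$.

    \emph{Prices.} By Lemma~\ref{lem:concave} in Appendix~\ref{app:concave}, there are weights
    $w \geq 0$ and non-zero prices $\pi \geq 0$ such that $w_i u_i(z) \leq \pi \cdot z$ for all
    bundles $z$, with equality for $z = x_i$. Here $u_i$ is the utility function of agent $i$. Scale
    so that a most expensive good $g$ has price 1.

    Consider the interpolating agent $e$ with $a_g = 1$ and $a_h = \gamma$ for $h \neq g$. This agent
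    does not envy the single-minded agents for $g$ and so has utility at least $1 / C$. By
    \eqref{eq:holdings},
    \[
        \sqrt{x_{eg}} \geq \frac{1}{\sqrt{C}} - m \sqrt{\gamma C} = \frac{1}{2 \sqrt{C}}.
    \]
    Thus $\pi \cdot x_e > 0$ and $w_e > 0$. Agent $e$ values every good, so all prices are positive
    and $x_e$ is a demand. The demand formula and \eqref{eq:holdings} now give
    $\pi_h^2 = \gamma x_{eg} / x_{eh} \geq \gamma / (4 C^2)$ for $h \neq g$. So all prices lie in
    $[\mu, 1]$.

    The bundle $x_e$ is strictly positive, so by envy-freeness every agent $i$ has positive utility.
    It follows that $b_i > 0$ and $w_i > 0$, and hence that $x_i$ is a demand at budget $b_i$.

    \emph{Budgets on the grid.} An agent with utility $v_a$ and budget $b$ spends the fraction
    $t_h = a_h / (S \pi_h)$ of it on good $h$. Their utility for a bundle with cost $b'$ and spending
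    fractions $s$ is $b' S (\sum_h \sqrt{t_h s_h})^2$. If another agent holds such a bundle, then
    envy-freeness implies
    \begin{equation}\label{eq:ces_envy}
        b \geq b' \Bigl( \sum_h \sqrt{t_h s_h} \Bigr)^2.
    \end{equation}
    For two neighbors on the grid, every ratio $s_h / t_h$ lies between $(1 + \delta)^{-1}$ and
    $1 + \delta$. Therefore
    \[
        \sum_h \sqrt{t_h s_h} = 1 - \frac{1}{2} \sum_h t_h \bigl( \sqrt{s_h / t_h} - 1 \bigr)^2
        \geq 1 - \frac{\delta^2}{8},
    \]
    and $b \geq (1 - \delta^2 / 4) b'$. Any two grid points are at most $mR$ steps apart. So the
    budgets of any two grid agents are within a factor of $1 - \eta$ of each other.

    \emph{All other budgets.} Let agent $i$ have spending fractions $s$. The numbers
    $((1 - \eta) s_h + \eta / m) \pi_h$ lie in $[\eta \mu / m, 1]$. Round them down to a grid point
    $a$. The corresponding agent has $S \leq 1$, and so their spending fractions satisfy
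    \[
        t_h \geq \frac{1 - \eta}{1 + \delta} s_h \geq (1 - \eta)^2 s_h \quad \text{for all } h.
    \]
    Let $b$ be the budget of this grid agent. By \eqref{eq:ces_envy}, $b \geq (1 - \eta)^2 b_i$.
    Moreover, the bundle of the grid agent is at least $(1 - \eta)^2 (b / b_i) x_i$ in every
    coordinate. Agent $i$ does not envy this bundle, so homogeneity gives
    $b_i \geq (1 - \eta)^2 b$.

    Altogether, any two budgets are within a factor of $(1 - \eta)^5 \geq 1 - \epsilon$. Rescaling
    the prices so that the largest budget is 1 completes the proof.
\end{proof}

\subsection{Non-Existence of Monotone EF+PO Rules}\label{sec:non_existence}

\begin{theorem}\label{thm:complementarity}
    Let $u$ have a complementarity, and consider economies whose utilities are either $u$ or in the
    base domain. No EF+PO rule for these economies is resource-monotone, and none is
    population-monotone.
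\end{theorem}

\begin{proof}
    Let $j, l, p, p', d, d'$ be as in Definition~\ref{def:complementarity}, and put
    $\Delta = d_j - d'_j > 0$. We compare three test economies with the same $M$ and $\calA$.
    \begin{itemize}
        \item In $E$ we have $K_h = K$ and $\Omega_h = K / p_h$ for all $h$.
        \item $E'$ arises from $E$ by reducing the supply of good $l$ to $K / p'_l$.
        \item $E''$ arises from $E$ by raising the number of single-minded agents for good $l$ to
            $\lfloor K p'_l / p_l \rfloor$.
    \end{itemize}
    If $K \geq M + |\calA|$, all three have at most $K (m + p'_l / p_l)$ agents. They are then
    $C$-balanced for a constant $C \geq 1$ that depends only on $p$ and $p'$.

    Demand is upper hemicontinuous at positive prices, and it is unique at $p$ and $p'$. So we can
    choose $\epsilon \in (0, 1)$ with the following property. At all prices within a factor of
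    $(1 - \epsilon)^{-2}$ of $p$, every demand of $u$ has its $j$-th coordinate within $\Delta / 4$
    of $d_j$, and likewise for $p'$ and $d'_j$. Take $\calA$ from Lemma~\ref{lem:equal_budgets} for
    this $C$ and $\epsilon$. Choose $M > 2 C |\calA| / \Delta$, and let $K$ be sufficiently large.

    Consider an EF+PO allocation in one of the three economies, with the prices $\pi$ from
    Lemma~\ref{lem:equal_budgets}. Put $q = p$ for $E$, and $q = p'$ for $E'$ and $E''$. Prices are
    positive, so single-minded agents hold only their own good. By \eqref{eq:holdings},
    \[
        \Omega_h - C (M + |\calA|) \leq K_h y_h \leq \Omega_h.
    \]
    Hence $y_h \to 1 / q_h$ as $K \to \infty$, uniformly over all EF+PO allocations.

    An agent $i$ with utility $u$ holds a demand at the prices $\pi / b_i$ and budget 1. Both $b_i$
    and $\pi_h y_h$ lie in $[1 - \epsilon, 1]$. So for large $K$, the prices $\pi / b_i$ are within a
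    factor of $(1 - \epsilon)^{-2}$ of $q$. Counting who holds good $j$, we obtain
    \begin{align*}
        K y_j &\leq \Omega_j - M (d_j - \Delta / 4) && \text{in } E, \\
        K y_j &\geq \Omega_j - M (d'_j + \Delta / 4) - C |\calA| && \text{in } E' \text{ and } E''.
    \end{align*}
    The supply $\Omega_j$ is the same in all three economies, and the second bound exceeds the first
    by $M \Delta / 2 - C |\calA| > 0$. So under any EF+PO rule, the single-minded agents for good $j$
    are strictly better off in $E'$ and in $E''$ than in $E$. The comparison with $E'$ violates
    resource monotonicity, and the comparison with $E''$ violates population monotonicity.
\end{proof}

\section{Conclusion}

For additive utilities, a symmetric rule that is fair, efficient and monotone in both senses has no
freedom at all: it must be the competitive rule. For homogeneous utilities, a single complementarity
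is enough to make either kind of monotonicity unattainable. Several questions remain.
\begin{itemize}
    \item Does Theorem~\ref{thm:main} hold without symmetry? We use symmetry to prevent the rule from
        singling out a few of the copies.
    \item Can envy-freeness be weakened to proportionality?
    \item Does the characterization hold on the domain of strictly positive utilities? Our disjoint
        copies rely on zeros.
    \item Does it extend from additive utilities to all gross substitutes utilities?
\end{itemize}

\appendix

\section{Supporting Weights for Additive Utilities}\label{app:weights}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
    Write $U_a = u_a \cdot x_a$. By Pareto-optimality, $x$ maximizes $\sum_a u_a \cdot z_a$ over all
    allocations $z$ with $u_a \cdot z_a \geq U_a$ for every $a$. Linear programming duality provides
    multipliers $\lambda_a \geq 0$ for these constraints such that $x$ maximizes
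    $\sum_a w_a \, u_a \cdot z_a$ over all allocations, where $w_a = 1 + \lambda_a > 0$.

    Let $\gamma \in \Gamma$, and let $z$ be any allocation. Renaming agents and goods by $\gamma$
    gives an allocation in which agent $\gamma(a)$ has utility $u_a \cdot z_a$. Hence
    \[
        \sum_a w_{\gamma(a)} \, u_a \cdot z_a \leq \sum_a w_a U_a = \sum_a w_{\gamma(a)} U_a,
    \]
    where the equality uses $U_{\gamma(a)} = U_a$. So $x$ also maximizes the weighted sum for the
    weights $(w_{\gamma(a)})_a$, and therefore for their average over $\gamma \in \Gamma$. The
    averaged weights are positive and constant on orbits. Finally, an allocation that maximizes a
    weighted sum of additive utilities gives each good only to its highest bidders.
\end{proof}

\section{Supporting Prices for Homogeneous Utilities}\label{app:concave}

\begin{lemma}\label{lem:concave}
    Let $x$ be Pareto-optimal for utility functions $u_i$ as in Section~3. There are $w \geq 0$ and
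    $\pi \geq 0$ with $\pi \neq 0$ such that $w_i u_i(z) \leq \pi \cdot z$ for all agents $i$ and
    bundles $z \geq 0$, with equality for $z = x_i$.
\end{lemma}

\begin{proof}
    By concavity, the vectors that are weakly dominated by some attainable utility vector form a
    convex set. The utility vector of $x$ lies on its boundary. A supporting hyperplane gives
    non-zero weights $w \geq 0$ such that $x$ maximizes $\sum_i w_i u_i(z_i)$ subject to
    $\sum_i z_i \leq \Omega$ and $z \geq 0$.

    Since $\Omega > 0$, Slater's condition holds. So there are multipliers $\pi \geq 0$ such that
    each $x_i$ maximizes $w_i u_i(z) - \pi \cdot z$ over $z \geq 0$. This function is homogeneous of
    degree one, so its maximum is zero. Lastly, some $w_i$ is positive and $u_i$ is not identically
    zero, which implies $\pi \neq 0$.
\end{proof}

\end{document}
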